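\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newcommand{\NP}{\ensuremath{\mathbf{NP}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\gon}{gon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\title{Gonality is NP-complete on subcubic outerplanar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the divisorial gonality problem is \NP-complete on simple outerplanar graphs of maximum degree three. Thus it is \NP-complete on planar graphs, on graphs of bounded degree and on graphs of bounded treewidth. Our hard instances have pathwidth at most four, and each of them turns into a cactus when one edge is deleted. The gonality of the corresponding metric graphs is also \NP-hard to compute. On the positive side, we compute the gonality in polynomial time whenever every block has polynomially many spanning trees. This covers cacti and multigraphs of treewidth one, so the restrictions in the hardness result are sharp.
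\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

The divisorial gonality of a graph is a chip-firing analogue of the gonality of an algebraic curve. It was introduced by Baker \cite{Baker08} within the divisor theory of Baker and Norine \cite{BN07}. Chips are placed on the vertices, and in one move a set of vertices sends a chip along each edge leaving the set. The gonality is the least number of chips that can be placed so that every vertex can get a chip by some sequence of moves, with no vertex going into debt.

Gijswijt, Smit and van der Wegen \cite{GSW20} proved that the gonality of a multigraph is \NP-hard to compute. This was extended to simple graphs and metric graphs by Echavarria et al.\ \cite{EEHJMW22}, and to higher gonalities by Morrison and Tolley \cite{MT22}. These reductions produce graphs of unbounded degree and unbounded treewidth. To our knowledge, the complexity of the problem remained open for planar graphs, for graphs of bounded degree and for graphs of bounded treewidth. The last case is especially natural, as treewidth is a lower bound on gonality \cite{DG20}.

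We settle all three cases at once: the problem is \NP-complete for simple outerplanar graphs of maximum degree three (Theorem \ref{t:hard}). The hard graphs consist of a cactus and one further edge, and the proof also applies to the associated metric graphs. The reduction has two ingredients. The first is a pendant gadget which forces a prescribed number of chips to be collectable at a given vertex. The second is a long cycle passing through a chain of short ones. The number of chips that cross the chain depends on the point of the long cycle where we collect them, and the short cycles test this number modulo various primes.

We also show that the further edge is needed. The gonality can be computed in time polynomial in the size of the graph and in the largest number of spanning trees of a block (Theorem \ref{t:alg}). This gives polynomial algorithms for cacti and for banana trees, that is, multigraphs whose underlying simple graph is a tree. A polynomial algorithm for banana paths was given by Beougher et al.\ \cite{Banana25}.

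The algorithm is in Section \ref{s:alg} and the reduction is in Section \ref{s:hard}. Section \ref{s:open} lists some remaining questions.

\section{Preliminaries}
\label{s:prelim}

\subsection{Graphs}

Graphs are finite, connected and loopless. Parallel edges are allowed, and they are listed one by one in the input of an algorithm. The \emph{genus} of $G=(V,E)$ is $g(G)=|E|-|V|+1$. A \emph{block} is a maximal connected subgraph without a cut vertex of its own. A \emph{cactus} is a graph in which every block is an edge or a cycle. A graph is \emph{outerplanar} if it has a plane drawing with all vertices on the outer face. Outerplanar graphs have treewidth at most two.

We write $\Gamma(G)$ for the metric graph obtained from $G$ by viewing each edge as an interval of length one.

\subsection{Divisors}

A \emph{divisor} on $G$ is a formal integer combination of vertices. We think of the coefficient $D(v)$ as the number of chips on $v$, and we write $D(U)$ for the number of chips in a set $U$. The \emph{degree} $\deg D$ is the total number of chips, and $D$ is \emph{effective} if no coefficient is negative.

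For $f\colon V\to\Z$, let $\Delta f$ be the divisor with
\[
\Delta f(v)=\sum_{uv\in E}\bigl(f(u)-f(v)\bigr).
\]
Divisors $D$ and $D'$ are \emph{equivalent}, written $D\sim D'$, if $D'-D=\Delta f$ for some $f$. Here $f(v)$ is the number of times $v$ is fired. We say that $D$ \emph{reaches} $q$ if $D-q$ is equivalent to an effective divisor. A divisor has \emph{positive rank} if it reaches every vertex. The \emph{gonality} $\gon(G)$ is the least degree of a divisor of positive rank.

A divisor $D$ is \emph{$v$-reduced} if it is nonnegative outside $v$, and every nonempty $U\subseteq V\setminus\{v\}$ contains a vertex $u$ for which $D(u)$ is less than the number of edges from $u$ to $V\setminus U$. This property does not depend on $D(v)$. A $v$-reduced divisor with $D(v)=0$ is called \emph{$v$-superstable}. We use the following standard facts.

\begin{prop}[\cite{BN07,BS13}]\label{p:basic}
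Let $v$ be a vertex of a graph $G$.
\begin{enumerate}
\item Every divisor $D$ is equivalent to a unique $v$-reduced divisor, which can be computed in polynomial time. Denote its coefficient at $v$ by $m_G(D,v)$. Then $D$ reaches $v$ if and only if $m_G(D,v)\ge1$.
\item The number of $v$-superstable divisors equals the number of spanning trees of $G$.
\item Every divisor of degree at least $g(G)$ is equivalent to an effective divisor.
\end{enumerate}
\end{prop}

On a metric graph $\Gamma$, a divisor is a finite integer combination of arbitrary points. Equivalence is defined using continuous piecewise linear functions $f\colon\Gamma\to\R$ with integer slopes, where $\Delta f(x)$ is the sum of the slopes of $f$ in the directions leaving $x$. The gonality $\gon(\Gamma)$ is the least degree of a divisor that reaches every point. Extending functions linearly to the edges shows that divisors equivalent on $G$ are equivalent on $\Gamma(G)$. A divisor of positive rank on $G$ reaches every point of $\Gamma(G)$ by \cite{HKN13}, so
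\begin{equation}\label{e:metric}
\gon(\Gamma(G))\le\gon(G).
\end{equation}

If $D'-D=\Delta f$, then the \emph{flow} in a given direction is the negative of the slope of $f$ in that direction. For a region $U$, the difference $D'(U)-D(U)$ equals the net flow into $U$.

\subsection{The gonality problem}

In the \emph{gonality problem} we are given a graph $G$ and an integer $k$, and we ask whether $\gon(G)\le k$. One chip on each vertex gives a divisor of positive rank, so we may assume $k\le|V|$. By Proposition \ref{p:basic}, the problem is in \NP, and it is solvable in polynomial time for each fixed $k$. The closest earlier result to ours is the following.

\begin{thm}[\cite{GSW20,EEHJMW22}]
The gonality problem is \NP-complete, even for simple graphs.
\end{thm}

Bounding the treewidth does not bound $k$: Hendrey \cite{Hendrey18} showed that graphs of treewidth two can have arbitrarily large gonality. For cacti, Phan \cite{Phan16} gave a linear time algorithm for the rank of a given divisor. The gonality problem additionally requires a search over all divisors.

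\subsection{Two simple tools}

The first tool comes from the decomposition of a firing sequence into the ascending chain of its level sets; see \cite{DG20}, and \cite{HKT17} for Eulerian digraphs.

\begin{lemma}\label{l:slope}
Let $D$ and $D'$ be effective divisors of degree $k$ on a metric graph, with $D'-D=\Delta f$. Then every slope of $f$ has absolute value at most $k$.
\end{lemma}
\begin{proof}
Take a segment on which $f$ has constant nonzero slope. Choose a value $t$ attained on this segment which is not the value of $f$ at a vertex or at a point where the slope changes. Let $U=\{x: f(x)>t\}$. At every boundary point of $U$ the outward flow is positive, and these flows add up to $D(U)-D'(U)\le k$.
\end{proof}

The second tool is the well-known description of equivalence on a cycle. Identify a cycle of length $\ell$ with $\R/\ell\Z$, so that its vertices are the integer points. Let $\sigma(D)\in\R/\ell\Z$ be the sum of the coordinates of the chips of $D$, counted with multiplicity.

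\begin{lemma}\label{l:cycle}
Two divisors on a cycle are equivalent if and only if they have the same degree and the same value of $\sigma$. This holds both on the graph and on the metric graph.
\end{lemma}

In particular, let $a$ and $b$ be adjacent vertices of the cycle. Then $\varphi a\sim\varphi b$ if and only if $\ell$ divides $\varphi$. This is the mechanism behind the divisor theory of chains of cycles, developed by Cools, Draisma, Payne and Robeva \cite{CDPR12} and by Pflueger \cite{Pflueger17}.

\section{A polynomial algorithm for graphs with small blocks}
\label{s:alg}

The algorithm is a dynamic program over the blocks. It rests on the next lemma. Informally, a superstable divisor behind a cut vertex never gives up a chip, and it is affected by the rest of the graph only through a single number.

\begin{lemma}\label{l:glue}
Let $H$ be the union of graphs $H_1$ and $H_2$ that have only the vertex $u$ in common. Let $D$ be a divisor on $H_1$, and let $F$ be a $u$-superstable divisor on $H_2$.
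\begin{enumerate}
\item If $w\in V(H_1)$ and $D$ is $w$-reduced on $H_1$, then $D+F$ is $w$-reduced on $H$.
\item If $w\in V(H_1)$, then $m_H(D+F,w)=m_{H_1}(D,w)$.
\item If $w\in V(H_2)$, then $m_H(D+F,w)=m_{H_2}(F+mu,w)$, where $m=m_{H_1}(D,u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $U\subseteq V(H)\setminus\{w\}$ be nonempty. If $U$ meets $H_1$, apply the definition of reducedness to $D$ and $U\cap V(H_1)$, noting that $F$ vanishes on $H_1$. Otherwise $U\subseteq V(H_2)\setminus\{u\}$, and we apply the definition to $F$ and $U$. In both cases we find a vertex of $U$ with fewer chips than edges leaving $U$.

A function on $H_1$ can be extended to $H$ by a constant on $H_2$. So divisors equivalent on $H_1$ are equivalent on $H$, and (2) follows from (1).

For (3), write $D\sim F'+mu$ with $F'$ a $u$-superstable divisor on $H_1$. Then apply (2) with the roles of $H_1$ and $H_2$ exchanged.
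\end{proof}

For a graph $H$, a vertex $v$ and an integer $b\ge1$, let $c(H,v,b)$ be the least degree of a $v$-superstable divisor $F$ such that $F+bv$ has positive rank on $H$. It is $\infty$ if there is no such $F$. By Proposition \ref{p:basic}, we have $c(H,v,b)=0$ for $b>g(H)$, and
\begin{equation}\label{e:gon}
\gon(H)=\min_{1\le b\le g(H)+1}\bigl(b+c(H,v,b)\bigr).
\end{equation}

\begin{lemma}\label{l:rec}
Let $H$ be obtained from a graph $B$ by attaching graphs $H_1,\dots,H_t$, each $H_i$ at a single vertex $u_i$ of $B$. The $u_i$ need not be distinct. For $v\in V(B)$ and $b\ge1$,
\[
c(H,v,b)=\min_F\Bigl(\deg F+\sum_{i=1}^t c\bigl(H_i,u_i,m_B(F+bv,u_i)\bigr)\Bigr),
\]
where $F$ runs over the $v$-superstable divisors on $B$ for which $F+bv$ has positive rank on $B$.
\end{lemma}
\begin{proof}
Consider the sums $F+F_1+\dots+F_t$, where $F$ is $v$-superstable on $B$ and $F_i$ is $u_i$-superstable on $H_i$. By Lemma \ref{l:glue}(1), these sums are $v$-superstable on $H$. Conversely, take a $v$-superstable divisor on $H$. Reduce it on each $H_i$ with respect to $u_i$, and then on $B$ with respect to $v$. The result is such a sum plus a multiple of $v$. By the uniqueness of reduced divisors, it equals the divisor we started with.

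Now apply Lemma \ref{l:glue} repeatedly to $F+F_1+\dots+F_t+bv$. By (2), this divisor reaches all vertices of $B$ if and only if $F+bv$ has positive rank on $B$. By (2) and (3), it reaches all vertices of $H_i$ if and only if $F_i+m_B(F+bv,u_i)\,u_i$ has positive rank on $H_i$. So for a fixed $F$ the degrees of the $F_i$ can be minimized separately.
\end{proof}

\begin{thm}\label{t:alg}
Let $\tau$ be the largest number of spanning trees of a block of $G$. Then $\gon(G)$ can be computed in time polynomial in $|V|+|E|+\tau$.
\end{thm}
\begin{proof}
Fix a vertex $v_0$. For a block $B$, let $v_B$ be its vertex nearest to $v_0$. Let $G_B$ be the union of $B$ and all blocks that are separated from $v_0$ by a vertex of $B$ other than $v_B$. Then $G_B$ is obtained from $B$ by attaching the graphs $G_{B'}$ with $v_{B'}\in V(B)\setminus\{v_B\}$.

Starting from the blocks farthest from $v_0$, we compute $c(G_B,v_B,b)$ for $1\le b\le g(G)$ by Lemma \ref{l:rec}. For larger $b$ the value is zero. Applying Lemma \ref{l:rec} once more, to the one-vertex graph $v_0$, gives the numbers $c(G,v_0,b)$. The gonality is then given by \eqref{e:gon}.

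It remains to list the $v_B$-superstable divisors on a block $B$. There are at most $\tau$ of them, and removing a chip from one of them gives another. So we find them all by starting from the zero divisor, adding one chip at a time, and keeping only the reduced divisors. These tests and the values of $m_B$ take polynomial time by Proposition \ref{p:basic}.
\end{proof}

A block of genus $h$ has at most $|E|^h$ spanning trees, and a block with two vertices has at most $|E|$. This gives the following.

\begin{cor}\label{c:alg}
The gonality can be computed in polynomial time for cacti, for banana trees, and for every class of graphs whose blocks have bounded genus.
\end{cor}

\section{Outerplanar graphs}
\label{s:hard}

Adding an edge to a cactus can merge many cycles into one block, and then $\tau$ can be exponentially large. We show that this is enough to make the problem hard.

\begin{thm}\label{t:hard}
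The gonality problem is \NP-complete, even if $G$ is a simple outerplanar graph of maximum degree three and pathwidth at most four that becomes a cactus when one edge is deleted. For the same graphs, it is \NP-hard to decide whether $\gon(\Gamma(G))\le k$.
\end{thm}

The bounds on the degree and on the treewidth cannot be lowered, and the extra edge cannot be omitted, unless $\mathbf{P}=\NP$. Indeed, graphs of maximum degree two are cacti, graphs of treewidth one are banana trees, and Corollary \ref{c:alg} applies to both classes.

\subsection{The construction}

We reduce from 3-SAT. Let $\Phi$ be a formula in the variables $X_1,\dots,X_n$, where $n\ge3$ and each clause contains three distinct variables. We first encode the clauses by the Chinese remainder theorem, an idea due to Stockmeyer and Meyer \cite{SM73}.

Let $p_1<\dots<p_n$ be the first $n$ primes larger than $n^2$. Modulo $p_i$, the residue $0$ stands for the literal $X_i$, and the residue $n+1$ stands for $\neg X_i$. For a clause, let $P$ be the product of the primes of its three variables. Let $y\in\{1,\dots,P\}$ be the number whose residues modulo these primes stand for the three literals of the clause. We assign to the clause the $n^2$ numbers
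\[
y,\quad y+P,\quad \dots,\quad y+(n^2-1)P.
\]
List the numbers of all clauses as $y_1,\dots,y_J$, with possible repetitions. We call the indices $j=1,\dots,J$ \emph{tests}, so each clause has $n^2$ tests. Put
\[
N=1+\max_j y_j,\qquad k=N+n,\qquad M=8n(J+1),\qquad L=MN,
\]
and for each test $j$ put
\[
h_j=8nj,\qquad t_j=My_j-h_j.
\]
The $t_j$ are distinct modulo $M$, and $0<t_j<L$. Since $N\ge n$, we have $k\le 2N$. We will use the relations
\begin{equation}\label{e:numbers}
Nt_j=Ly_j-Nh_j,\qquad 8nN\le Nh_j\le L-8nN,\qquad (2n-1)k<4nN.
\end{equation}

The \emph{core} $K$ is the following graph (see Figure \ref{f:graph}). Take disjoint cycles $C_1,\dots,C_n$, where $C_i$ has length $p_i$. Identify $C_i$ with $\R/p_i\Z$, and let $b_i$ and $a_i$ be its vertices with coordinates $0$ and $1$, respectively. Add the edges $b_ia_{i+1}$ for $1\le i<n$. Finally, join $a_1$ to $b_n$ by a new path
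\[
a_1=v_0,\ v_1,\ \dots,\ v_L=b_n.
\]
The interior of this path in $\Gamma(K)$ is called the \emph{arc} and is denoted by $A$. We give a point of $A$ the coordinate $t\in(0,L)$ that measures its distance from $a_1$ along the path. Let $z_j=v_{t_j}$. Note that $g(K)=n+1$.

We obtain $G$ from $K$ by attaching a \emph{pendant} $H_j$ at each $z_j$. It contains $N(2N-1)$ disjoint cycles of length $N$, arranged in a row. Each of these cycles has two adjacent marked vertices, its entrance and its exit. There is a bridge from $z_j$ to the first entrance, from each exit to the next entrance, and from the last exit to a new leaf. We regard everything just added as part of $H_j$, but not $z_j$ itself.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.9,v/.style={circle,fill,inner sep=1.2pt}]
\foreach \i/\x in {1/0,2/2,n/5}{
  \node[v,label=below:$a_{\i}$] (a\i) at (\x,0) {};
  \node[v,label=below:$b_{\i}$] (b\i) at (\x+1,0) {};
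  \draw (a\i)--(b\i);
  \draw (a\i) to[out=105,in=75,looseness=3] (b\i);
  \node at (\x+0.5,0.45) {$C_{\i}$};
}
\draw (b1)--(a2);
\draw[dotted,thick] (b2)--(an);
\draw[rounded corners=10pt] (bn)--(7,0)--(7,-1.5)--(-1,-1.5)--(-1,0)--(a1);
\node at (7.3,-0.75) {$A$};
\foreach \x in {1.2,4.8}{
  \node[v] at (\x,-1.5) {};
  \draw (\x,-1.5)--(\x,-3.1);
  \draw[dotted,thick] (\x,-3.1)--(\x,-3.6);
  \foreach \y in {-1.85,-2.55}{
    \node[v] at (\x,\y) {};
    \node[v] at (\x,\y-0.35) {};
    \draw (\x,\y) to[out=20,in=-20,looseness=6] (\x,\y-0.35);
  }
}
\node at (1.2,-1.2) {$z_j$};
\node at (4.8,-1.2) {$z_{j'}$};
\node at (0.7,-2.4) {$H_j$};
\node at (4.3,-2.4) {$H_{j'}$};
\end{tikzpicture}
\end{center}
\caption{The graph $G$, with two of its pendants.}
\label{f:graph}
\end{figure}

\begin{defn}
A divisor $D$ on $K$ (or on $\Gamma(K)$) \emph{passes test $j$} if $D-Nz_j$ is equivalent on $K$ (respectively, on $\Gamma(K)$) to an effective divisor.
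\end{defn}

\subsection{The pendants}

The role of the pendants is to turn the tests into a condition on the rank.

\begin{lemma}\label{l:pendant}
\leavevmode
\begin{enumerate}
\item If a divisor of degree $k$ on $K$ passes every test, then it has positive rank on $G$.
\item If an effective divisor of degree $k$ on $\Gamma(G)$ reaches every vertex of $G$, then some effective divisor of degree $k$ on $\Gamma(K)$ passes every test.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), note that an equivalence on a block is also an equivalence on $G$. The divisor reaches every vertex of $K$ by Proposition \ref{p:basic}(3), since $k-1\ge g(K)$. The two ends of a bridge are equivalent. By Lemma \ref{l:cycle}, $Nu\sim Nw$ for any two vertices $u,w$ of a cycle of length $N$. Hence $Nz_j\sim Nq$ for every vertex $q$ of $H_j$, and a divisor passing test $j$ reaches $q$.

For (2), let $D$ be the given divisor and fix $j$. We claim that some effective divisor equivalent to $D$ has at least $N$ chips on $H_j$. Suppose not. A chip in the interior of a bridge of $H_j$ can be moved to an end of that bridge lying in $H_j$. So we may assume that the divisors below have no such chips, and then the flow along each bridge of $H_j$ is constant.

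Split the cycles of $H_j$ into $N$ runs of $2N-1$ consecutive cycles. As $D(H_j)<N$, one run contains no chip of $D$. Let $q$ be a vertex of the middle cycle of this run. Take an effective divisor $D'=D+\Delta f$ with $D'(q)\ge1$. The flow across a bridge of $H_j$ is the change in the number of chips beyond that bridge. Both $D$ and $D'$ have fewer than $N$ chips on $H_j$, so each such flow has absolute value less than $N$.

The middle cycle gains a chip. Hence one of its two bridges carries a positive flow towards it. Consider the $N-1$ cycles of the run on that side, starting next to the middle. Let $C$ be one of them, and suppose that a flow $\varphi$ with $0<\varphi<N$ leaves $C$ towards the middle. Then the flow entering $C$ by its other bridge is $\varphi+D'(C)>0$. If $D'(C)=0$, then the restriction of $f$ to $C$ shows that $\varphi u\sim\varphi u'$ on $C$, where $u$ and $u'$ are the entrance and the exit. This is impossible by Lemma \ref{l:cycle}. By induction, all $N-1$ cycles carry a chip of $D'$. Together with the chip on $q$ this gives $D'(H_j)\ge N$, a contradiction. The claim follows.

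Let $\pi$ be the operation that moves all chips of each pendant to its point of attachment. If $D'-D=\Delta f$ on $\Gamma(G)$, then $\pi(D')-\pi(D)=\Delta(f|_{\Gamma(K)})$ on $\Gamma(K)$. So the claim shows that $\pi(D)$ passes every test.
\end{proof}

\subsection{The core}

To pass a test, a divisor of degree $k$ can leave only $n$ chips behind. There are $n+1$ places where a chip can get stuck, namely the cycles $C_i$ and the arc, so one of them has to be emptied. We will see that about $y_j$ chips cross the cycles in test $j$. Whether $C_i$ can be emptied then depends on $y_j$ modulo $p_i$.

\begin{lemma}\label{l:yes}
If $\Phi$ is satisfiable, then some divisor of degree $k$ on $K$ passes every test.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. Let $\rho_i=0$ if $X_i$ is true, and $\rho_i=n+1$ otherwise. Let $x_i$ be the vertex of $C_i$ with coordinate $1-\rho_i$, and put
\[
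D=Na_1+x_1+\dots+x_n.
\]

Fix a test $j$ and write $y=y_j$. The clause of this test has a true literal, so $y\equiv\rho_i\pmod{p_i}$ for some $i$. For $1\le l\le n+1$, let $\varphi_l=y-1$ if $l\le i$, and $\varphi_l=y$ if $l>i$. By Lemma \ref{l:cycle}, on each cycle $C_l$ we have
\begin{equation}\label{e:step}
x_l+\varphi_la_l\sim E_l+\varphi_{l+1}b_l,
\end{equation}
where $E_l$ is a suitable single vertex for $l\ne i$, and $E_i=0$. Indeed, for $l=i$ both sides have degree $y$, and $(1-\rho_i)+(y-1)\equiv0\pmod{p_i}$.

Choose integer functions on the cycles realizing \eqref{e:step}. Add constants to them so that the flow from $b_l$ to $a_{l+1}$ is $\varphi_{l+1}$ for each $l<n$. This defines a function $f$ on the subgraph formed by the cycles and the edges between them. On that subgraph,
\begin{equation}\label{e:chain}
\Delta f=\Bigl(yb_n+\sum_l E_l\Bigr)-\Bigl((y-1)a_1+\sum_l x_l\Bigr).
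\end{equation}
Both sides of \eqref{e:step} are effective of degree at most $y+1\le k$. By Lemma \ref{l:slope}, all slopes of $f$ are at most $k$ in absolute value. The path $a_1b_1a_2\dots b_n$ has length $2n-1$, so $\delta=f(b_n)-f(a_1)$ satisfies $|\delta|<4nN$ by \eqref{e:numbers}. Hence the integer $s=Nh_j-\delta$ lies strictly between $0$ and $L$.

Extend $f$ to the arc by requiring
\[
f(v_t)-f(v_{t-1})=y-N\cdot[t\le t_j]-[t\le s]\qquad(1\le t\le L),
\]
where a bracket is $1$ if its condition holds and $0$ otherwise. This is consistent, because the right-hand sides add up to $Ly-Nt_j-s=\delta$. The edges of the arc contribute $Nz_j+v_s-yb_n+(y-N-1)a_1$ to $\Delta f$. Adding this to \eqref{e:chain}, we get
\[
D+\Delta f=Nz_j+v_s+\sum_l E_l.
\]
So $D$ passes test $j$.
\end{proof}

We prove the converse on the metric graph, where the chips may be placed at arbitrary points.

\begin{lemma}\label{l:no}
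If some effective divisor of degree $k$ on $\Gamma(K)$ passes every test, then $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
Let $D$ be such a divisor. For any divisor $F$, let $\mu(F)\in\R$ be the sum of the coordinates of its chips on $A$. Let $\sigma_i(F)\in\R/p_i\Z$ be the sum of the coordinates of its chips on $C_i$. Let $Z_i$ be the union of $C_i,\dots,C_n$ and the edges between them. Define
\[
\gamma_i=D(Z_i)-\sigma_i(D)+\mu(D)/L\in\R/p_i\Z,
\]
and let $W_i\subseteq\R/p_i\Z$ be the open interval $(\gamma_i-n,\gamma_i+1)$. These intervals depend only on $D$. We first show that
\begin{equation}\label{e:cover}
\text{for all tests $j$ but at most one, there is an $i$ with $y_j \bmod p_i\in W_i$.}
\end{equation}

Fix a test $j$, and write $D+\Delta f=Nz_j+E$ with $E$ effective. Then $\deg E=n$. Let $\delta_j=f(b_n)-f(a_1)$. By Lemma \ref{l:slope} and \eqref{e:numbers}, we have $|\delta_j|<4nN$.

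Let $\varphi$ be the flow from $b_n$ into the arc. At a point $t\in A$ where $f$ is differentiable, its derivative is $\varphi$ minus the total of $\Delta f$ on $(t,L)$. Integrating over $A$ gives
\[
\delta_j=L\varphi-\mu(\Delta f)=L\varphi-Nt_j-\mu(E)+\mu(D).
\]
By \eqref{e:numbers}, this can be written as
\begin{equation}\label{e:flow}
\varphi=y_j+\theta-\frac{\mu(D)}{L},\qquad\text{where}\quad\theta=\frac{\mu(E)-Nh_j+\delta_j}{L}.
\end{equation}
Since $0\le\mu(E)\le L\cdot E(A)$ and $0<Nh_j-\delta_j<L$, we have
\begin{equation}\label{e:theta}
-1<\theta<E(A).
\end{equation}
The sets $A,C_1,\dots,C_n$ are disjoint and $E$ has only $n$ chips. So one of the following two cases occurs.

\emph{Case 1: $E(A)=0$.} Now $\mu(E)=0$. As $\varphi$ and $y_j$ are integers, \eqref{e:flow} gives
\[
Nh_j-\delta_j\equiv-\mu(D)\pmod L.
\]
If this happened for two different tests $j$ and $j'$, then $N(h_j-h_{j'})$ would be at distance less than $8nN$ from a multiple of $L$. But $N(h_j-h_{j'})=8nN(j-j')$ and $L=8nN(J+1)$, with $0<|j-j'|<J$. So Case 1 occurs for at most one test.

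\emph{Case 2: $E(C_i)=0$ for some $i$.} Let $\varphi_i$ be the flow entering $C_i$ at $a_i$ along the edge that does not belong to $C_i$. Counting the chips on $Z_i$ gives
\[
\varphi_i=\varphi+E(Z_i)-D(Z_i).
\]
The restriction of $f$ to $C_i$ shows that $D|_{C_i}+\varphi_ia_i$ is equivalent on $C_i$ to a multiple of $b_i$. By Lemma \ref{l:cycle}, $\sigma_i(D)+\varphi_i\equiv0\pmod{p_i}$. Substituting \eqref{e:flow}, we obtain
\[
y_j\equiv\gamma_i-\bigl(\theta+E(Z_i)\bigr)\pmod{p_i}.
\]
By \eqref{e:theta} and $E(A)+E(Z_i)\le n$, the number $\theta+E(Z_i)$ lies in $(-1,n)$. Hence $y_j\bmod p_i\in W_i$. This proves \eqref{e:cover}.

Each $W_i$ is an open interval of length $n+1$, so it contains at most $n+1$ integer residues. As $p_i>n^2\ge2(n+1)$, it cannot contain both $0$ and $n+1$. Set $X_i$ true if and only if $0\in W_i$.

Consider a clause. If $X_i$ does not occur in it, then the $n^2$ numbers of the clause are distinct modulo $p_i$, so at most $n+1$ of them lie in $W_i$. Since $(n-3)(n+1)+1<n^2$, statement \eqref{e:cover} gives a test $j$ of this clause and a variable $X_i$ of this clause with $y_j\bmod p_i\in W_i$. If the clause contains the literal $X_i$, this says that $0\in W_i$, so $X_i$ is true. If it contains $\neg X_i$, this says that $n+1\in W_i$. Then $0\notin W_i$, so $X_i$ is false. In both cases the clause is satisfied.
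\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hard}]
Membership in \NP\ was noted in Section \ref{s:prelim}. By Chebyshev's estimate, $p_n=O(n^2\log n)$. Since $N\le n^2p_n^3+1$, the graph $G$ has polynomial size and can be constructed in polynomial time.

If $\Phi$ is satisfiable, then $\gon(G)\le k$ by Lemmas \ref{l:yes} and \ref{l:pendant}(1). If $\gon(G)\le k$, then $\gon(\Gamma(G))\le k$ by \eqref{e:metric}. Finally, suppose $\gon(\Gamma(G))\le k$. After adding chips if necessary, we have an effective divisor of degree $k$ on $\Gamma(G)$ that reaches every vertex. So $\Phi$ is satisfiable by Lemmas \ref{l:pendant}(2) and \ref{l:no}. The three statements are therefore equivalent.

It remains to check the structure of $G$. It is simple and has maximum degree three. The core is a cycle together with the non-crossing chords $a_ib_i$, and all other blocks are edges or cycles. Hence $G$ is outerplanar. Deleting the edge $v_0v_1$ leaves a cactus.

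For the pathwidth, note that a row of cycles joined by bridges, with adjacent entrance and exit in each cycle, has a path decomposition with bags of size at most three: keep the entrance of a cycle in the bag while walking around it to the exit. Use such a decomposition for $C_1,\dots,C_n$, and continue along the arc from $b_n$ to $a_1$ with bags of size two. On arriving at $z_j$, insert the decomposition of $H_j$, with $z_j$ added to each of its bags. Finally add $a_1$ to every bag. This gives a path decomposition of $G$ with bags of size at most five.
\end{proof}

\section{Open questions and related problems}
\label{s:open}

Our reduction only separates gonality at most $k$ from gonality larger than $k$, so it says little about approximation. On general graphs the problem is APX-hard \cite{GSW20}.

\begin{prob}
Does the gonality have a polynomial time approximation scheme on outerplanar graphs, or on graphs of bounded treewidth?
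\end{prob}

In Corollary \ref{c:alg}, the exponent of the running time grows with the genus of the blocks.

\begin{prob}
Is the gonality problem fixed-parameter tractable when parameterized by the largest genus of a block?
\end{prob}

The pendants in Section \ref{s:hard} are attached by bridges, and each test asks for chips at just one vertex. This leaves two related cases.

\begin{prob}
What is the complexity of the gonality problem on $2$-connected outerplanar graphs? For a fixed $r\ge2$, is it \NP-hard to compute the least degree of a divisor of rank $r$ on an outerplanar graph?
\end{prob}

\end{document}
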